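\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A short proof of the realization theorems \\ for Jordan--Kronecker invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of I.\,K.~Kozlov's theorems on the Jordan--Kronecker invariants that can be realized by Lie algebras and by Poisson pencils with non-constant eigenvalues. It does not use Turiel's normal form or product theorems.
\begin{itemize}
\item The obstructions come from the highest pole of the symplectic form of a pencil, regarded as a function of the pencil parameter.
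\item The examples come from multiplication in a commutative algebra.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

A.\,V.~Bolsinov and P.~Zhang \cite{BZ} attached discrete invariants to any finite-dimensional complex Lie algebra $\g$. A point $x\in\g^*$ gives the skew form $\A_x(\xi,\eta)=\langle x,[\xi,\eta]\rangle$. For a generic pair $(x,a)$, the pencil $\A_{x+ta}$ splits into Jordan and Kronecker blocks. The \textbf{Jordan--Kronecker (JK) invariants} of $\g$ list their sizes:
\begin{equation}\label{Eq:Type}
J_{\lambda_i}(2n_{i1},\dots,2n_{is_i}),\quad i=1,\dots,p, \qquad\qquad 2k_j-1,\quad j=1,\dots,q.
\end{equation}
The \textbf{Jordan tuple} $J_{\lambda_i}$ collects the blocks with eigenvalue $\lambda_i$, ordered so that $n_{i1}\ge n_{i2}\ge\dots$. The $k_j$ are the \textbf{Kronecker indices}. The list \eqref{Eq:Type}, with the values of the $\lambda_i$ forgotten, is called an \textbf{algebraic type}.

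A tuple has \textbf{multiple maxima} if $s_i\ge2$ and $n_{i1}=n_{i2}$. It is \textbf{unique} if it occurs in \eqref{Eq:Type} only once. We write
\begin{itemize}
\item $\kappa=k_1+\dots+k_q$;
\item $N$ for the number of tuples with multiple maxima;
\item $N_u$ for the number of unique tuples with multiple maxima.
\end{itemize}
The question of which types occur appears in the problem lists \cite{BIT,BMMT}. I.\,K.~Kozlov's results on it can be stated as two theorems.

\begin{theorem}[I.\,K.~Kozlov, \cite{K23}]\label{T:Lie}
Consider the following condition on a type \eqref{Eq:Type}:
\[
\text{there is a Kronecker $3\times3$ block, or at least two Kronecker $1\times1$ blocks.}\tag{$*$}
\]
\begin{enumerate}
\item If $(*)$ holds, or if $N\le\kappa$, then the type is realized by a Lie algebra.
\item If $\kappa\le1$ and $N>\kappa$, then it is not realized by a Lie algebra.
\item If $(*)$ fails and $N_u>\kappa$, then it is not realized by a Lie algebra.
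\end{enumerate}
\end{theorem}

In particular, this settles the Kronecker case ($p=0$), the Jordan case ($\kappa=0$) and the case of a single $1\times1$ Kronecker block ($\kappa=1$).

\begin{theorem}[I.\,K.~Kozlov, \cite{K23}]\label{T:Poisson}
A Poisson pencil that has type \eqref{Eq:Type} at every point, and whose eigenvalues satisfy $d\lambda_i\ne0$ everywhere, exists if and only if $q\ge1$ or $N=0$.
\end{theorem}

The only earlier proof we know is that of \cite{K23}. Its obstructions rest on two substantial results of F.\,J.~Turiel: the local classification of compatible symplectic forms \cite{T94} and the local product theorem \cite{T11}. Its examples are checked family by family in coordinates. We replace these parts as follows.

\begin{itemize}
\item \emph{Obstructions} (Section~\ref{S:Obs}). Near a pole $t=-\lambda(x)$, the symplectic form of the pencil is $\alpha/(t+\lambda)^n+\dots$, where the rank of $\alpha$ is twice the number of largest Jordan blocks. The form is closed, so $d\lambda\wedge\alpha=0$. This takes the place of both of Turiel's theorems and of the adapted coordinates of \cite[Section~5]{K23}.
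\item \emph{Lie algebras} (Section~\ref{S:Lie}). All the examples are built from one kind of semi-direct sum, whose pencil is multiplication by $x+ta$ in a commutative algebra. The Jacobi identity is automatic.
\item \emph{Poisson pencils} (Section~\ref{S:Poisson}). The eigenvalues are roots of explicit polynomials, and the bracket has constant coefficients after taking a logarithm. No existence theorem for PDEs is needed.
\end{itemize}

Several ingredients have earlier sources. The statement of Lemma~\ref{L:Pole} is Kozlov's, and in the nondegenerate case it is Turiel's. The foliation in its proof is Turiel's primary axis \cite{T11}. That the leading polar coefficient of a closed form is divisible by the differential of the polar equation is classical in residue theory \cite{Leray}; compare \cite{Scott}. Our Lie algebras are essentially those of \cite{K23}, which draw on Olver \cite{Olver}, written without coordinates. For related semi-direct sums see \cite{DMM,K24}. Our Poisson pencil is modelled on \cite[Section~8]{K23}, and our use of linear semi-invariants shortens the argument of \cite[Section~9]{K23}.

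Section~\ref{S:Ind} proves the one further result in the summary of \cite{K23}, on Lie algebras of index $1$. It is not needed for the two theorems above.

Lie algebras are complex and finite-dimensional. Manifolds are complex, and ``smooth'' means holomorphic. The proof of Theorem~\ref{T:Poisson} also applies to real $C^\infty$ manifolds: the examples are defined over $\mathbb{R}$, and in Lemma~\ref{L:Pole} one complexifies the tangent spaces.

\section{Basic definitions}

\subsection{Jordan--Kronecker theorem}

The \textbf{double} of a pencil of linear maps $P(t)=P_0+tP_1\colon U\to W$ is the pencil of skew forms on $U\oplus W^*$ given by
\[
\bigl((u,\varphi),(u',\varphi')\bigr)\mapsto \varphi'(P(t)u)-\varphi(P(t)u').
\]
The \textbf{chain} of index $k\ge1$ is the pencil $\CC^{k-1}\to\CC^k$ that acts on bases by
\[
g_j\mapsto t h_j+h_{j+1},\qquad j=1,\dots,k-1.
\]

\begin{theorem}[Jordan--Kronecker theorem, \cite{Thompson}]
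Every pencil $A(t)=A+tB$ of skew forms on a finite-dimensional complex vector space is a direct sum of blocks of the following kinds, determined up to order.
\begin{itemize}
\item A Jordan $2n\times2n$ block with eigenvalue $\lambda$ is the double of $(t+\lambda)I+H$, where $H$ is the nilpotent $n\times n$ Jordan matrix. For $\lambda=\infty$ it is the double of $I+tH$.
\item A Kronecker $(2k-1)\times(2k-1)$ block is the double of the chain of index $k$.
\end{itemize}
\end{theorem}

We also use one case of Kronecker's classification of pencils of linear maps \cite[Ch.~XII]{Gant}: a pencil $\CC^{k-1}\to\CC^k$ for which $P_1$ and all $P(t)$ are injective is a chain in suitable bases.

A value $t$ is \textbf{regular} if $A(t)$ has maximal rank, that is, if $-t$ is not an eigenvalue. For regular $t$ the Jordan blocks have no kernel, and the kernel of a Kronecker block is spanned by
\begin{equation}\label{Eq:Ker}
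h_1^*-t\,h_2^*+\dots+(-t)^{k-1}h_k^*.
\end{equation}
This has two consequences.
\begin{itemize}
\item The polynomial solutions of $A(t)v(t)=0$ are the combinations of the vectors \eqref{Eq:Ker} with polynomial coefficients.
\item The \textbf{core} $K$, the sum of $\operatorname{Ker}A(t)$ over regular $t$, is spanned by the vectors $h_j^*$ of all Kronecker blocks. So $\dim K=\kappa$. The kernels at any $\kappa$ distinct regular values already span $K$.
\end{itemize}

The next lemma computes the type of our examples.

\begin{lemma}\label{L:Split}
Let
\[
P(t)=\begin{pmatrix}Q(t)&0\\ *&C_0+tC_1\end{pmatrix}\colon\ T\oplus\m\to L\oplus\m,
\]
where $Q(t)$ is a direct sum of chains and $C_1$ is invertible. Then the double of $P(t)$ consists of one Kronecker block for each chain, of the same index, and one Jordan $2n\times2n$ block for each $n\times n$ Jordan block of $C_1^{-1}C_0$, with the same eigenvalue.
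\end{lemma}

\begin{proof}
We lift each chain of $Q(t)$. Put $h_1'=h_1$. Given $h_j'\in h_j+\m$, use the invertibility of $C_1$ to choose $g_j'\in g_j+\m$ with $P_1g_j'=h_j'$, and put $h_{j+1}'=P_0g_j'\in h_{j+1}+\m$. Then $P(t)g_j'=th_j'+h_{j+1}'$. The lifted vectors span complements to $\m$, so $P(t)$ is isomorphic to $Q(t)\oplus(C_0+tC_1)$.
\end{proof}

\subsection{Poisson pencils and eigenvalues of Lie algebras}

A \textbf{Poisson pencil} on a manifold $M$ is a family $\A(t)=\A+t\mathcal{B}$ of Poisson bivectors. At each point $x$ it is a pencil of skew forms on $T_x^*M$, so it has a type and a core $K\subset T^*_xM$. For a Lie algebra $\g$ and a fixed $a\in\g^*$, the forms $\A_{x+ta}$ make up a Poisson pencil on $\g^*$. Its type is the same for all $(x,a)$ in a non-empty Zariski open set \cite{BZ}.

Let $\operatorname{Sing}\subset\g^*$ be the cone on which the rank of $\A_x$ is not maximal. Let $f_1,\dots,f_r$ be irreducible homogeneous equations of its components of codimension one. The connected coadjoint group preserves each component. Hence each $f_j$ is a \textbf{semi-invariant}: $\{\xi,f_j\}=\chi(\xi)f_j$ for all $\xi\in\g$, with some \textbf{weight} $\chi\in\g^*$. The following facts are known \cite{BZ,K23}; we include the proof.

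\begin{lemma}\label{L:Eigen}
For a generic pair $(x,a)$ the following hold.
\begin{enumerate}
\item The eigenvalues are the roots $\lambda$ of $\prod_j f_j(x-\lambda a)$. These roots are simple, so they are locally smooth functions of $x$.
\item The $\deg f_j$ roots of a factor $f_j(x-\lambda a)$ have equal Jordan tuples.
\item The differentials $d\lambda_i\in\g$, taken in $x$, satisfy
\begin{equation}\label{Eq:Euler}
\langle a,d\lambda_i\rangle=1,\qquad \langle x,d\lambda_i\rangle=\lambda_i .
\end{equation}
In particular, they are non-zero and pairwise non-proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item A generic $a$ is not in $\operatorname{Sing}$, so the eigenvalues are finite. They are the $\lambda$ with $x-\lambda a\in\operatorname{Sing}$. A generic line misses the components of codimension at least two, and meets the reduced hypersurface $\prod f_j=0$ transversally.
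\item The variety $\{(x,a,\lambda): f_j(x-\lambda a)=0\}$ is isomorphic to $\{f_j=0\}\times\g^*\times\CC$. So it is irreducible, of dimension $2\dim\g$. The Jordan tuple of $\lambda$ divides it into finitely many constructible sets, and hence is constant off a subvariety of smaller dimension. The projection of this subvariety misses a generic $(x,a)$.
\item Since $\operatorname{Sing}$ is a cone, $\lambda_i(bx+ca)=b\lambda_i(x)+c$ for $(b,c)$ near $(1,0)$. Differentiate in $c$ and in $b$.\qedhere
\end{enumerate}
\end{proof}

\section{Realization of JK invariants by Lie algebras}\label{S:Lie}

\subsection{A commutative algebra}

For a possibly empty sequence $\mu=(n_1\ge\dots\ge n_s>0)$ put
\[
R_\mu=\CC[z_1,\dots,z_s]\big/\bigl(z_j^{n_j+1},\ z_jz_l\ (j\ne l)\bigr)=\CC\oplus\m_\mu,
\]
where $\m_\mu$ is the maximal ideal. Call $w\in\m_\mu$ \textbf{generic} if its coefficients at $z_1,\dots,z_s$ are all non-zero. For empty $\mu$ we set $n_1=0$.

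\begin{lemma}\label{L:Mult}
Multiplication by a generic $w$ is nilpotent. Its Jordan blocks have sizes $n_1,\dots,n_s$ on $\m_\mu$, and sizes $n_1+1,n_2,\dots,n_s$ on $R_\mu$.
\end{lemma}

\begin{proof}
We have $\m_\mu=(z_1)\oplus\dots\oplus(z_s)$, and the ideal $(z_j)$ has the basis $z_j,wz_j,\dots,w^{n_j-1}z_j$. Further, $w^{n_1+1}=0$ because $n_1$ is maximal, and $1,w,\dots,w^{n_1}$ span a complement to $(z_2)\oplus\dots\oplus(z_s)$ in $R_\mu$.
\end{proof}

Given sequences $\mu_1,\dots,\mu_p$, let
\[
R=R_{\mu_1}\times\dots\times R_{\mu_p}=\CC^p\oplus\m,\qquad \m=\m_{\mu_1}\oplus\dots\oplus\m_{\mu_p}.
\]
An element of $\m$ is generic if all its components are. The projection of $x\in R$ to $\CC^p$ is denoted by $\bar x$.

\subsection{Construction}

Take subspaces $T,L\subset\CC^p$ with $TL\subset L$. Then $U=T\oplus\m$ acts on $W=L\oplus\m$ by multiplication, and these operators commute. So we can form the semi-direct sum of two abelian Lie algebras
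\[
U\ltimes W^*,\qquad [u,\varphi](x)=\varphi(ux).
\]
The form at a point of the dual space $U^*\oplus W$ depends only on the component in $W$. For $x,a\in W$, the pencil $\A_{x+ta}$ is the double of
\[
P(t)\colon U\to W,\qquad u\mapsto(x+ta)u .
\]

\begin{lemma}\label{L:Table}
Let $\mathbf{1}=(1,\dots,1)$ and $\mathbf{d}=(1,2,\dots,p)$. The JK invariants of $U\ltimes W^*$ are given by the table below. Here $2\mu_i$ is $\mu_i$ with its entries doubled, and empty tuples are omitted.
\begin{center}
\small
\begin{tabular}{c|c|c|c|c|c}
 & $p$ & $T$ & $L$ & Kronecker indices & Jordan tuples\\ \hline
(a) & $\ge2$ & $0$ & $\operatorname{span}(\mathbf{1},\mathbf{d})$ & $1,\,1$ & $2\mu_1,\dots,2\mu_p$\\
(b) & $\ge2$ & $\CC\mathbf{1}$ & $\operatorname{span}(\mathbf{1},\mathbf{d})$ & $2$ & $2\mu_1,\dots,2\mu_p$\\
(c) & $\ge1$ & $\{\sum u_i=0\}$ & $\CC^p$ & $p$ & $2\mu_1,\dots,2\mu_p$\\
(d) & $1$ & $\CC$ & $\CC$ & none & $(2n_1+2,2n_2,\dots,2n_s)$
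\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
For generic $x,a\in W$, the element $a$ is invertible in $R$, and $x/a=\lambda+w$, where $\lambda\in\CC^p$ has distinct coordinates and $w\in\m$ is generic. Indeed, these conditions are Zariski open, and they hold for $a=\mathbf{1}$, $x=\mathbf{d}+w$.

In case (d), $P(t)=a(t+\lambda+w)$ on $R$, and Lemma~\ref{L:Mult} gives the answer.

In the other cases $P(t)$ has the form in Lemma~\ref{L:Split}, with $Q(t)u=(\bar x+t\bar a)u$ and with $C_1^{-1}C_0$ equal to multiplication by $\lambda+w$ on $\m$. By Lemma~\ref{L:Mult}, it remains to identify $Q(t)$.
\begin{itemize}
\item[(a)] The map $0\to L$ is a sum of two chains of index $1$.
\item[(b)] The vectors $\bar x,\bar a$ form a basis of $L$, so $\mathbf{1}\mapsto t\bar a+\bar x$ is a chain of index $2$.
\item[(c)] At most one coordinate of $\bar x+t\bar a$ vanishes, while a non-zero $u\in T$ has at least two non-zero coordinates. So every $Q(t)$ is injective, as is multiplication by $\bar a$. Hence $Q(t)$ is a chain of index $p$.\qedhere
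\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{T:Lie}, part 1}

The type of $\g_1\oplus\g_2$ is the union of the types of $\g_1$ and $\g_2$. Indeed, the pencil is a direct sum, and the two summands generically have no common eigenvalue: replacing $x_1$ by $x_1+ca_1$ shifts the eigenvalues of the first summand only. So we may take direct sums of the algebras in the table, adding empty sequences $\mu_i$ whenever $p$ has to be increased.
\begin{itemize}
\item Suppose that $(*)$ holds. Use (a) or (b) to realize all Jordan tuples together with two $1\times1$ blocks or one $3\times3$ block. Realize each remaining Kronecker block by (c) with all $\mu_i$ empty.
\item Suppose that $N\le\kappa$. Distribute the tuples with multiple maxima among the Kronecker blocks, at most $k_j$ to the $j$-th block, and use (c) with $p=k_j$. Realize each remaining tuple by (d).
\end{itemize}
Part 1 is proved.

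\section{Realization of JK invariants by Poisson pencils}\label{S:Poisson}

We prove the ``if'' part of Theorem~\ref{T:Poisson}. If $q=0$ and $N=0$, take the Lie algebra just constructed and its pencil near a generic point. There $d\lambda_i\ne0$ by \eqref{Eq:Euler}.

Let $q\ge1$. It is enough to treat one Kronecker block, of index $k$, since the others can be added by taking a product with a constant pencil. Let $R=\CC^p\oplus\m$ be the algebra built from the given tuples $2\mu_1,\dots,2\mu_p$.

\begin{enumerate}
\item \emph{Eigenvalues.} On a small ball $Y\subset\CC^k$ around $0$, define $\lambda_i(y)$ by the implicit function theorem from
\[
\lambda_i=i+y_1+y_2\lambda_i+\dots+y_k\lambda_i^{k-1},\qquad \lambda_i(0)=i .
\]
These functions have distinct values. Write $\partial_j=\partial/\partial y_j$. Implicit differentiation gives $\partial_1\lambda_i\ne0$ and $\partial_j\lambda_i=\lambda_i^{j-1}\partial_1\lambda_i$. Therefore $\lambda=(\lambda_1,\dots,\lambda_p)\in\CC^p\subset R$ satisfies
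\begin{equation}\label{Eq:Hopf}
(t\partial_j+\partial_{j+1})\lambda=(t+\lambda)\,\partial_j\lambda,\qquad j=1,\dots,k-1.
\end{equation}
(This is the usual implicit solution of the Hopf equations.)

\item \emph{Commuting vector fields.} On $Y\times\m$, with points $(y,w)$, consider
\[
X_j=\bigl(t\partial_j+\partial_{j+1},\ (\partial_j\lambda)\,w\bigr),\qquad X_u=\bigl(0,\ (t+\lambda+w)\,u\bigr),
\]
where $j=1,\dots,k-1$ and $u$ runs over a basis of $\m$. Fix $t$. Where $t+\lambda$ is invertible, replace the coordinate $w$ by
\[
\ell=\log\Bigl(1+\frac{w}{t+\lambda}\Bigr)\in\m .
\]
The series is finite, and the inverse substitution is $w=(t+\lambda)(e^\ell-1)$. By \eqref{Eq:Hopf}, $X_j$ multiplies both $w$ and $t+\lambda$ by $\partial_j\lambda$, so $X_j\ell=0$. Also $X_u\ell=u$. Thus all the fields are constant in the coordinates $(y,\ell)$, and they commute. By continuity in $t$ they commute everywhere.

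\item \emph{The pencil.} Introduce one new coordinate $\xi_\nu$ for each of these fields $X_\nu$, and put
\[
\A(t)=\sum_\nu \frac{\partial}{\partial\xi_\nu}\wedge X_\nu .
\]
This bivector has degree at most one in $t$. It is Poisson because all the vector fields in it commute. At each point it is the double of the map that sends the $\nu$-th basis vector to $X_\nu$. That map has the form in Lemma~\ref{L:Split}: $Q(t)$ is the chain $g_j\mapsto t\partial_j+\partial_{j+1}$, and $C_0+tC_1$ is multiplication by $t+\lambda+w$ on $\m$.
\end{enumerate}

Restrict to a ball on which $w$ is generic. By Lemmas~\ref{L:Split} and~\ref{L:Mult}, the pencil has the required type at every point, and its eigenvalues are the $\lambda_i(y)$. The ``if'' part of Theorem~\ref{T:Poisson} is proved.

\section{Obstructions}\label{S:Obs}

\subsection{The highest pole of the symplectic form}

\begin{lemma}\label{L:Pole}
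Let $\A(t)$ be a Poisson pencil of constant type \eqref{Eq:Type} whose eigenvalues are finite smooth functions. If the tuple of $\lambda_i$ has multiple maxima, then $d\lambda_i\in K$ at every point.
\end{lemma}

\begin{proof}
We work near a given point. The eigenvalues are bounded there, so all large $t$ are regular throughout the neighbourhood. Below, $t$ is large.

\begin{enumerate}
\item \emph{A family of closed forms.} Each $\A(t)$ has constant rank, so $\operatorname{Im}\A(t)$ is the tangent distribution of its symplectic foliation. The annihilator of the core,
\[
K^0=\bigcap_t\operatorname{Im}\A(t),
\]
has constant rank and is the intersection of finitely many of these distributions. So it is integrable. Let $S$ be its leaf through the given point. For each $t$, $S$ lies in a symplectic leaf of $\A(t)$. Hence the formula
\[
\omega(t)\bigl(\A(t)\xi,\A(t)\eta\bigr)=\A(t)(\xi,\eta)
\]
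defines a closed $2$-form $\omega(t)$ on $S$.

\item \emph{Its poles.} At a point of $S$, compute $\omega(t)$ block by block. The part of $K^0$ in a Kronecker block is the image under $\A(t)$ of the isotropic subspace spanned by the $h_j^*$. So $\omega(t)$ vanishes on it. On a Jordan $2n\times2n$ block, $\omega(t)$ is, up to sign, the inverse matrix. Its two non-zero $n\times n$ corners are, up to sign and transposition,
\[
\bigl((t+\lambda)I+H\bigr)^{-1}=\sum_{j=1}^{n}\frac{(-H)^{j-1}}{(t+\lambda)^{j}},
\]
and $H^{n-1}$ has rank one. Therefore
\begin{equation}\label{Eq:Poles}
\omega(t)=\sum_{i=1}^p\sum_{j=1}^{n_{i1}}\frac{\alpha_{ij}}{(t+\lambda_i)^j},
\end{equation}
where the rank of the leading coefficient $\alpha_i=\alpha_{i,n_{i1}}$ is twice the number of largest Jordan blocks with eigenvalue $\lambda_i$.

The $2$-forms $\alpha_{ij}$ are smooth on $S$. Indeed, evaluating \eqref{Eq:Poles} at $\sum_i n_{i1}$ fixed values of $t$ gives a linear system for them with smooth coefficients. The system is invertible, since a non-zero proper fraction has fewer zeros than the degree of its denominator.

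\item \emph{Differentiation.} Apply $d$ to \eqref{Eq:Poles}. At each point of $S$ we get a rational function of $t$ that vanishes identically. Its coefficient at $(t+\lambda_i)^{-n_{i1}-1}$ is $-n_{i1}\,d\lambda_i\wedge\alpha_i$. Hence
\[
d\lambda_i\wedge\alpha_i=0\quad\text{on }S.
\]
At a point where $d\lambda_i|_{TS}\ne0$, this forces $\alpha_i=d\lambda_i\wedge\beta$ for some covector $\beta$, and so $\operatorname{rk}\alpha_i\le2$. With multiple maxima we have $\operatorname{rk}\alpha_i\ge4$. So $d\lambda_i$ vanishes on $TS=K^0$, which means that $d\lambda_i\in K$.\qedhere
\end{enumerate}
\end{proof}

If $q=0$, then $K=0$, so $d\lambda_i\ne0$ excludes multiple maxima. This is the ``only if'' part of Theorem~\ref{T:Poisson}, which is now proved.

\subsection{Proof of Theorem~\ref{T:Lie}, parts 2 and 3}

Let $\g$ have type \eqref{Eq:Type}. Fix a generic pair $(x,a)$ and put $e_i=d\lambda_i(x)\in\g$. By Lemma~\ref{L:Pole}, the $e_i$ of the $N$ tuples with multiple maxima lie in the $\kappa$-dimensional space $K$. By Lemma~\ref{L:Eigen} they are non-zero and pairwise non-proportional. If $\kappa\le1$, this gives $N\le\kappa$, which proves part 2.

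Now suppose that $N_u>\kappa$. We show that $(*)$ holds.

\begin{enumerate}
\item If the tuple of $\lambda_i$ is unique, then by Lemma~\ref{L:Eigen} the corresponding $f_j$ is linear, and $\lambda_i=f_j(x)/f_j(a)$. So $e_i=f_j/f_j(a)$ is a linear semi-invariant: $[\xi,e_i]=\chi_i(\xi)e_i$.

\item More than $\kappa$ such vectors lie in $K$, so they are linearly dependent. Common eigenvectors with distinct weights are independent. Hence two of them, say $e_1$ and $e_2$, have the same weight $\chi$.

\item By \eqref{Eq:Euler}, $\A_{x+ta}(\xi,e_i)=\chi(\xi)(t+\lambda_i)$ for $i=1,2$. Therefore
\[
v(t)=(t+\lambda_2)\,e_1-(t+\lambda_1)\,e_2
\]
lies in $\operatorname{Ker}\A_{x+ta}$ for all $t$. Its two coefficients are linearly independent, because $e_1,e_2$ are independent and $\lambda_1\ne\lambda_2$.

\item A polynomial solution of degree one involves only those vectors \eqref{Eq:Ker} that have $k\le2$. So the blocks of index at most $2$ contribute at least two dimensions to the core. This is condition $(*)$.
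\end{enumerate}

Theorem~\ref{T:Lie} is proved.

\section{Lie algebras of index 1 without semi-invariants}\label{S:Ind}

\begin{theorem}[I.\,K.~Kozlov, \cite{K23}]
Suppose that every semi-invariant of $\g$ is an invariant, and that $\g$ has exactly one Kronecker block, of index $k$, and at least one Jordan block. Then the algebra of polynomial invariants is $\CC[f]$ with $\deg f=k$, and $\{f=0\}$ is the only component of $\operatorname{Sing}$ of codimension one. There are exactly $k$ Jordan tuples, and they are all equal.
\end{theorem}

\begin{proof}
Let $f$ be an irreducible homogeneous invariant, for example $f_1$. By Euler's identity the zeros of $df$ lie in $\{f=0\}$. By irreducibility they form a proper subvariety of it, so they have codimension at least two in $\g^*$. Hence, for generic $(x,a)$, the vector $df(x+ta)\in\operatorname{Ker}\A_{x+ta}$ is a polynomial in $t$ of degree $\deg f-1$ without zeros. It is therefore a constant multiple of \eqref{Eq:Ker}, and $\deg f=k$.

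Let $g$ be another such invariant. Then $\deg g=k$ as well, and $df\wedge dg=0$ because the generic kernel is a line. Contraction with the Euler field gives $f\,dg=g\,df$, so $g$ is proportional to $f$.

The $f_j$, and the irreducible factors of any homogeneous invariant, are semi-invariants and hence invariants. So all of them are proportional to $f$. The claim about Jordan tuples follows from Lemma~\ref{L:Eigen}.
\end{proof}

\end{document}
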